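# Spin relaxation rate in the overscreened multichannel Kondo problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum to all orders the real-time expansion for the impurity spin in the $n$-channel Kondo model. The number of channels is arbitrary, the exchange anisotropy may lie anywhere between the isotropic point and the Toulouse line, and unequal channels and a magnetic field are allowed. The finite-temperature relaxation rate is minus the pressure of a hyperbolic Calogero–Sutherland gas and follows from $n$ coupled integral equations. At zero temperature we solve these equations in closed form, from the golden rule at high fields to a non-Fermi-liquid law $h^{1+2/n}$ with an exact amplitude.

---

The thermodynamics of the overscreened Kondo model [1] is known throughout the crossover from a free spin to the non-Fermi-liquid fixed point. It follows from the Bethe ansatz [2] and has been encoded in an ordinary differential equation [3]. Much less is known about the dynamics. Conformal field theory gives the dimension $2/(n+2)$ of the impurity spin at the fixed point [4]. The crossover has been treated by large-$n$ expansions [5] and numerically [6]. Exact dynamical results away from the fixed points exist for two channels on the Emery–Kivelson line [7], and for one channel, mainly at zero temperature [8,9].

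Fabrizio and Gogolin found a Toulouse limit for four channels [10], in which the model becomes a Luttinger liquid with a barrier. There $S_z$ reverses the sign of the barrier, and they deduced that its dimension is $x=1/3$. Analogous lines exist for every $n$ [11], but for $n\ge3$ they are not free-fermion theories. We know of no exact result for the motion of the spin in the crossover for any $n\geq 3$, on these lines or off them.

Here we replace the fixed-point exponent $x$ by a function of temperature and field, the relaxation rate divided by $2\pi T$. We determine it for every $n$, without restriction to the Toulouse line. The result is Eqs. (14) and (15). The method has three antecedents: the Jack-polynomial evaluation of the one-channel imaginary-time Coulomb gas [12], the Baxter operator of the spinless hyperbolic Calogero–Sutherland model [13], and the trigonometric weights that quantum groups attach to ordered integrals [14]. The derivation is at the usual level of Bethe-ansatz work. It uses asymptotic Bethe equations and analytic regularization, but no string hypothesis.

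We start from

$$
H=H_0+I_zS_z\sum_{a=1}^nJ^z_a(0)+\frac12\sum_{a=1}^nI_a\left[S^+J^-_a(0)+S^-J^+_a(0)\right],\tag{1}
$$

where $H_0$ describes $n\ge2$ channels of right-moving electrons with spin currents $\vec J_a$. Let $j_z=I_z/2\pi v_F$ and $j_a=I_a/2\pi v_F$, and let $\tau$ be a short-time cutoff. We bosonize, $J_a^-=(2\pi v_F\tau)^{-1}e^{i\sqrt2\phi_a}$, and remove $I_z$ by rotating the impurity about the $z$ axis through the angle $j_z\sum_b\phi_b/\sqrt2$. This gives

$$
H=H_0+\epsilon S_z+\sum_a\frac{j_a}{2\tau}\left(S^+V_a^++S^-V_a^-\right),\qquad
V_a^{\pm}=e^{\pm i\left(\sqrt2\phi_a-j_z\sum_b\phi_b/\sqrt2\right)}.\tag{2}
$$

We have added a field $\epsilon$ on the impurity. A uniform field $h$ corresponds to $\epsilon=(1-nj_z/2)h$. For a product that is neutral in every channel,

$$
\langle V_{a_1}^{q_1}(t_1)V_{a_2}^{q_2}(t_2)\cdots\rangle=\prod_{i<j}\left[\frac{i\sinh\pi T(t_i-t_j)}{\pi T\tau}\right]^{2q_iq_j(\gamma+\delta_{a_ia_j})},\qquad \gamma=-j_z+\frac n4j_z^2 .\tag{3}
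$$

The spin-flip term has dimension $g=1+\gamma$, and we take $-1/n<\gamma<0$. The end points are the isotropic model and the Toulouse line $j_z=2/n$. For $n=4$ the latter has $g=3/4$, as in Ref. [10]. In the scaling limit the couplings enter through

$$
X_a=\tfrac14\Gamma(-\gamma)^2\,j_a^2\,(2\pi T\tau)^{2\gamma}.\tag{4}
$$

For equal channels we write $X=(2\pi T/T_K)^{2\gamma}$, which defines $T_K$.

Prepare the spin up or down, with the electrons in equilibrium with the frozen spin, and let $P(t)=\langle S_z(t)\rangle_\uparrow-\langle S_z(t)\rangle_\downarrow$. In each order of the expansion in the $X_a$,

$$
\ln P(t)=-t/T_1+O(1)\quad(t\to\infty),\qquad 1/T_1=2\pi T\,x .\tag{5}
$$

This defines the longitudinal rate. At a conformal fixed point $x$ is the dimension of $S_z$.

To obtain the series for $P$, we expand $\sigma_z(t)=2S_z(t)$ in nested commutators with the spin-flip term, the latest time being innermost. Let $O$ be the product of vertex operators already present, $N_a$ its charge in channel $a$, and $\eta=\sum_aN_a$. By Eq. (3), an earlier operator $V_a^q$ acquires the phase $e^{\mp i\pi q(\gamma\eta+N_a)}$ when placed to the left or to the right of $O$. For $\eta=0$ the two phases coincide. The only commutators needed are therefore

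$$
[S^qV^q,\sigma_zO]=-2q\,S^qV^qO\qquad(\eta=0),
$$

$$
[S^{-q}V^{-q},S^qO]=-\tfrac q2\,\sigma_z\{V^{-q},O\}+\tfrac12[V^{-q},O]\qquad(\eta=q).
$$

The last term contains no spin operator and has zero total charge. It commutes with all earlier flips and cancels from $P$. The anticommutator yields $2\cos\pi\gamma$. For $2k$ vertices the signs $(-1)^{N_a}$ multiply to $(-1)^k$, which cancels the factor $i^{2k}$ of the expansion. We obtain the multichannel form of the blip expansion [15],

$$
P(t)=\sum_k\left(\frac{\cos\pi\gamma}{2}\right)^k\sum_{\{q_i,a_i\}}\ \int\limits_{0<t_1<\dots<t_{2k}<t}\prod_i\frac{j_{a_i}dt_i}{\tau}\,e^{i\epsilon q_it_i}\prod_{i<j}\left|\frac{\sinh\pi T(t_i-t_j)}{\pi T\tau}\right|^{2q_iq_j(\gamma+\delta_{a_ia_j})}.\tag{6}
$$

The sequences are neutral in every channel, and all partial sums of the $q_i$ equal $0$ or $\pm1$. Short-time singularities are defined by analytic continuation. This gives the scaling limit, because the only divergent counterterm in Eq. (2) is a constant, which does not affect the real-time evolution.

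The key step is to write the $k$-th term of Eq. (6) as a trace over the states of $k$ fermions. Measure time in units of $1/2\pi T$ and put $[y]=2\sinh(y/2)$. Let $z_i,a_i$ be the positions and channels of the positive charges, and $w_i,b_i$ those of the negative ones. To each $z_i$ attach the half-integer

$$
l_i=\tfrac12+\#\{j:z_j<z_i\}-\#\{j:w_j<z_i\},
$$

which is the level crossed there by the partial sum of the charges. Define

$$
Q(z,a;w,b)=\frac1{k!}\det\left(\frac{\delta_{a_ib_j}}{[z_i-w_j]}\right)\prod_{i,j}\big|[z_i-w_j]\big|^{-\gamma}\prod_iW(l_i),\qquad W(l)=\frac{\Gamma(g)}{\pi}\sin\pi\gamma\left(\tfrac32-l\right).\tag{7}
$$

We regard $Q$ as an operator that integrates an antisymmetric function $\Psi(z,a)$ with the measure $\mu(z)=\prod_{i<j}|[z_i-z_j]|^{2\gamma}$ and returns a function of $(w,b)$.

Interchanging the two sets of variables multiplies the determinant by $(-1)^k$. It also changes the set $\{l_i\}$ into $\{-l_i\}$, because each level is crossed equally often upwards and downwards. The product $W(l)W(-l)$ equals $\Gamma(g)^2\pi^{-2}\sin\pi\gamma\sin2\pi\gamma$ for $l=\pm\frac12$ and vanishes for $l=\pm\frac32$. Hence $Q(z,w)Q(w,z)$ enforces the restriction on the partial sums automatically. By Cauchy's identity, the squared determinant reproduces the factors of Eq. (6) that come from $\delta_{a_ia_j}$. Using Eq. (4), we find

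$$
P(t)=\sum_k{\rm Tr}\Big[\prod_{i=1}^k(-X_{a_i})\,Q_vQ_{-v}\Big],\qquad Q_v=Q\,e^{v\sum_i(z_i-w_i)},\qquad v=\frac{i\epsilon}{4\pi T}.\tag{8}
$$

All coordinates lie in an interval of length $L=2\pi Tt$.

On the infinite line $Q$ can be diagonalized. Consider the $SU(n)$ Calogero–Sutherland model [16] with pair potential $2\gamma(\gamma-M_{ij})/[z_i-z_j]^2$, where $M_{ij}$ exchanges coordinates. Let $\mu^{1/2}\Psi$ be an eigenfunction which, for well separated particles, is a sum of waves $\exp\sum_js_jz_j$ with permuted $s_j$. We claim that

$$
Q\Psi=\prod_{j=1}^k\kappa(s_j)\,\Psi,\qquad \kappa(s)=\frac1\pi\,\Gamma\!\left(\frac g2+s\right)\Gamma\!\left(\frac g2-s\right)\sin\pi\!\left(\frac{3g}2+s\right).\tag{9}
$$

Both sides are analytic in $\gamma$ and in the $s_j$, so it suffices to treat $\gamma>0$ and imaginary $s_j$. The argument has three parts.

First, on antisymmetric functions the determinant and the factor $1/k!$ may be replaced by $\prod_i\delta_{a_ib_i}[z_i-w_i]^{-1}$. Apart from the weights $W$ and an exponential of $\sum_i(z_i-w_i)$, the kernel is then

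$$
\Omega=\prod_i(1-e^{w_i-z_i})^{-1}\prod_{i,j}(1-e^{w_i-z_j})^{-\gamma}.
$$

Sahi showed that $\Omega$ is a diagonal sum of products $E_\lambda(e^w)E_\lambda(e^{-z})$ of nonsymmetric Jack polynomials [17]. Consequently, applying a Cherednik operator to $\Omega$ in the $w$ variables is the same as applying its transpose with respect to $\mu$ in the $z$ variables. The extra exponential shifts all these operators by the same constant on both sides.

Second, the jumps of the weights do not spoil this relation. Write each $W(l_i)$ as a combination of $e^{\pm i\pi\gamma l_i}$. With the upper sign, the dependence of $l_i$ on the $w_j$ turns $|[z_i-w_j]|^{-\gamma}$ into $([w_j-z_i]+i0)^{-\gamma}$. The lower sign gives the complex conjugate. If $z_i$ has the upper sign and $z_j$ the lower one, $|[z_i-z_j]|^{2\gamma}$ turns into $e^{-i\pi\gamma}([z_j-z_i]+i0)^{2\gamma}$. Equal signs give a constant phase.

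The variables with the upper sign can therefore be moved below the real axis, and the others above it. The sum of these contours is symmetric in the $z_i$, and integration by parts along them leaves no boundary terms. Thus $Q$ commutes with the Cherednik operators, and $Q\Psi$ is analytic for all real $w$, coincident or not. Opdam proved that, for given eigenvalues, these operators have only one analytic common eigenfunction up to normalization, and that it extends to a complex neighborhood of the real space [18]. So $Q$ acts on each such function as a number. The channel components of $\Psi$ are combinations of these functions.

Third, we read off this number when the $w_j$ are far apart. Each $z_j$ is then confined near $w_j$, so $l_j=\mp\frac12$ for $z_j\gtrless w_j$. The remaining factors reduce to $\mu(z)^{1/2}\mu(w)^{-1/2}$, and the integral factorizes. Each particle contributes

$$
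W(-\tfrac12)\int_0^\infty\frac{e^{sy}dy}{[y]^g}-W(\tfrac12)\int_0^\infty\frac{e^{-sy}dy}{[y]^g}=\kappa(s),\tag{10}
$$

since the integrals equal $B(g/2\mp s,1-g)$. This proves Eq. (9). The eigenvalue of $Q_v$ follows on replacing $s_j$ by $s_j+v$.

We now take the trace. If a net charge $N=(N_1,\dots,N_n)$ lies to the left of an empty gap of length $d$, the kernel $\mu^{1/2}Q\mu^{1/2}$ contains the factor $\exp[-d(N^2+\gamma\eta^2)/2]$. The extensive part of $\ln P$ is therefore unchanged if the interval is closed into a ring.

We may also twist the boundary condition. Following the idea of an imaginary vector potential [19], we multiply $\Psi$ by $e^{\sigma_aL}$ when a particle of channel $a$ goes round the ring, with $\sigma_a=(2a-n-1)/2n$. The twist affects only terms in which a charge $N\neq0$ threads the whole ring. These are of order $\exp[-L(N^2+\gamma\eta^2-2\sigma\cdot N)/2]$, and

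$$
N^2+\gamma\eta^2-2\sigma\cdot N=\Big(\gamma+\frac1n\Big)\eta^2+\frac1n\sum_{a>b}(N_a-N_b)(N_a-N_b-1).\tag{11}
$$

Every term on the right is non-negative. They all vanish only if $\eta=0$ and $N_a-N_b\in\{0,1\}$ for all $a>b$, which forces $N=0$. So the twist is harmless precisely up to the Toulouse line.

The twist places the $s_j$ of channel $a$ on the line $C_a$: ${\rm Re}\,s=\sigma_a$, and this makes a nested Bethe ansatz unnecessary. Take two particles, with $y=z_1-z_2$ and $u=s_1-s_2$. For $y\to+\infty$ the even and odd hypergeometric solutions behave as $c_\pm(u)e^{uy/2}+c_\pm(-u)e^{-uy/2}$, where

$$
c_+(u)=\frac{\Gamma(u)}{\Gamma(u+\gamma)},\qquad c_-(u)=\frac{\Gamma(u)}{\Gamma(u+g)}.
$$

For equal channels only the odd solution occurs. If $a_1>a_2$, then ${\rm Re}\,u>0$. The exchanged wave $e^{-uy/2}$ is then negligible for $y\to+\infty$ but would dominate for $y\to-\infty$, so the boundary condition selects the combination in which it is absent there. In all cases the ratio of the amplitudes of $e^{uy/2}$ at $y\to+\infty$ and $y\to-\infty$ is

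$$
S_{ab}(u)=\frac{\Gamma(1-\theta_{ab}+u)\,\Gamma(g-\theta_{ba}-u)}{\Gamma(1-\theta_{ba}-u)\,\Gamma(g-\theta_{ab}+u)},\tag{12}
$$

where $\theta_{ab}=1$ for $a>b$ and $\theta_{ab}=0$ otherwise.

The scattering is factorized [16], and the exchanged waves drop out when a particle is carried round the ring. At fixed $k$, and up to terms exponentially small in $L$,

$$
e^{(s_j-\sigma_{a_j})L}\prod_{l\ne j}S_{a_ja_l}(s_j-s_l)=1.\tag{13}
$$

For $\gamma>-1/n$, every gamma function in Eq. (12) has an argument with positive real part on the contours. No zero or pole is met as $\gamma$ decreases from zero. Hence no bound states appear, and the solutions of Eq. (13) remain in one-to-one correspondence with the states of free fermions.

By Eqs. (8) and (9), each such state has the weight $\prod_jf_{a_j}(s_j)$, where

$$
f_a(s)=-X_a\,\kappa(s+v)\,\kappa(s-v).
$$

For a sum of product weights over fermionic Bethe states, the logarithm per unit length is given by the Yang–Yang equations. This holds order by order in the weights, as an identity between tree expansions [20], so the weights need not be positive. We arrive at

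$$
Y_a(s)=f_a(s)\exp\sum_{b=1}^n\int_{C_b}\frac{ds'}{2\pi i}\,K_{ab}(s-s')\ln\left[1+Y_b(s')\right],\qquad s\in C_a,\tag{14}
$$

with $K_{ab}=\partial_u\ln S_{ab}$, that is,

$$
K_{ab}(u)=\psi(1-\theta_{ab}+u)-\psi(g-\theta_{ab}+u)+\psi(1-\theta_{ba}-u)-\psi(g-\theta_{ba}-u),
$$

where $\psi$ is the digamma function. The pressure is $-x=\sum_a\int_{C_a}\ln(1+Y_a)\,ds/2\pi i$.

The integrals in Eq. (14) converge. The pressure integral diverges at large $|s|$, which reflects the short-time singularities of Eq. (6). We regularize it analytically as well, by multiplying $f_a$ by $(1-s^2)^{-\delta}$ and continuing to $\delta=0$. For generic $\gamma$ there are no logarithmic divergences, so this simply removes powers of the cutoff.

These powers are easily found. For ${\rm Im}\,s\to\pm\infty$ one has $\kappa\simeq-|s|^\gamma e^{\mp3\pi i\gamma/2}$. The kernel decays as $u^{-2}$, and its integral with the measure $du/2\pi i$ is $-\gamma$. Equation (14) thus becomes algebraic at large $|s|$, and

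$$
x=-\lim_{\Lambda\to\infty}\left\{\sum_a\int_{\sigma_a-i\Lambda}^{\sigma_a+i\Lambda}\frac{ds}{2\pi i}\ln(1+Y_a)-\frac1\pi\sum_{1\le k\le1/(2|\gamma|)}\ell_k\,\frac{\cos3\pi k\gamma}{1+2k\gamma}\,\Lambda^{1+2k\gamma}\right\}.\tag{15}
$$

Here $\ell_k$ is the term of degree $k$ in the series $\ell(X_1,\dots,X_n)$ that solves

$$
e^{\ell}=\prod_a\left(1-X_ae^{-\gamma\ell}\right),\qquad \ell(0)=0.\tag{16}
$$

At $2k\gamma=-1$ the cosine vanishes together with the denominator, and the ratio is replaced by its limit. Equations (14) and (15) give the rate to all orders in the couplings. The Toulouse line is included as the limit $\gamma\to-1/n$, at which the coefficients of Eq. (6) are regular because $|\eta|\le1$.

In zero field this series determines $x$ at every temperature. Since $|\gamma|<1/2$, all the integrands in Eq. (6) are then positive. They are also ground-state, imaginary-time correlators of the $V_a^\pm$ on a ring of circumference $v_F/T$. Hence $P(t)=\langle0|e^{-tH'}|0\rangle$, where the Hermitian operator $H'$ has the form (2) with a three-level impurity, $\eta=0,\pm1$, and amplitudes $-j_a\sqrt{\cos(\pi\gamma)/2}\,/\tau$.

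The spectrum of $H'$ is discrete. The $V_a^\pm$ act as shifts of the conjugate fields, so $e^{-tH'}$ has a positive kernel and its ground state is nondegenerate. Thus $2\pi Tx$ is an isolated eigenvalue, analytic for all $X_a\geq0$. The series converges at high temperature, and its continuation gives $x$ at all lower temperatures. If a zero of $1+Y_a$ reaches $C_a$ during this continuation, the contour must be deformed to avoid it.

Equation (14) also has a functional form that contains no logarithms. For $a=0,\dots,n$, define by finite-part integrals

$$
\ln A_a(s)=-\sum_b\int_{C_b}\frac{ds'}{2\pi i}\,\psi(1-\theta_{a+1,b}+s-s')\ln(1+Y_b),
$$

$$
\ln B_a(s)=-\sum_b\int_{C_b}\frac{ds'}{2\pi i}\,\psi(1-\theta_{ba}-s+s')\ln(1+Y_b).
$$

The identity $\psi(u+1)=\psi(u)+1/u$ and Cauchy's formula give $1+Y_a=A_aB_{a-1}/A_{a-1}B_a$. Equation (14) then reads

$$
A_a(s)B_{a-1}(s)=A_{a-1}(s)B_a(s)+f_a(s)\,A_{a-1}(s+\gamma)B_a(s-\gamma),\tag{17}
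$$

with $A_0(s)=A_n(s+1)$ and $B_n(s)=B_0(s-1)$.

We have checked these equations in three ways. To first order $Y_a=f_a$, and Parseval's formula applied to Eq. (10) gives

$$
x=\frac12\sum_aj_a^2\,(2\pi T\tau)^{2\gamma}\,\frac{|\Gamma(g+i\epsilon/2\pi T)|^2}{\Gamma(2g)}\cosh\frac{\epsilon}{2T}.\tag{18}
$$

This is the golden rule [15]. For $\gamma\to0$ and $\epsilon=0$ it becomes Korringa's law, $1/T_1=\pi T\sum_aj_a^2$.

For a check to all orders, replace $\frac32$ by $\frac12$ in $W(l)$. Then $W(l)W(-l)$ vanishes for $l=\pm\frac12$, so the trace (8) equals one. Indeed, $\kappa$ becomes $-\Gamma(g/2-s)/\Gamma(1-g/2-s)$, each $Y_a$ is analytic to the left of $C_a$, and therefore $x=0$ and $A_a=1$. Equation (17) is now linear. With $F(p)=\Gamma(p+v)\Gamma(p-v)B_n(1-g/2-p)$ it gives

$$
(p^2-v^2)F(p)=\prod_a\left(1-X_ae^{\gamma\partial_p}\right)F(p+1).\tag{19}
$$

This is the Laplace transform of $\chi''(y)=\left[v^2+e^y\prod_a(1-X_ae^{\gamma y})\right]\chi(y)$, the differential equation associated with the thermodynamics of the model in Refs. [3].

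The third check covers the whole temperature range. Let $n\to\infty$ at fixed $n\gamma$, with equal channels and $\epsilon=0$. We expand the coefficient of each power of $X$ in $\gamma$ and resum, using

$$
\ln\kappa^2=2\gamma\left[2\psi(\tfrac12-s)-\psi(\tfrac12+s)\right]-\frac{2\pi^2\gamma^2}{\cos^2\pi s}+O(\gamma^3).
$$

To zeroth order, $Y_a$ is the constant that solves $Y=-X(1+Y)^{-n\gamma}$. Put $\vartheta=Y/(1+Y)$ and $r=n\gamma\vartheta$. For a perturbation $e^{\pm sy}$ of $\ln f$, the linearized Eq. (14) is solved by a geometric progression in $a$. The product of the two responses of $\ln Y_a$ is independent of $a$:

$$
E(y)=\frac{[y]^2}{(1-\vartheta m)\,[\,y-n\ln(1-\vartheta m)\,]^2},\qquad m=1-e^{-\gamma y},\quad y>0 .
$$

The $O(\gamma)$ term of $\ln\kappa^2$ has zero finite-part integral, and the product of its Laplace components at $\pm y$ is $-8\gamma^2/[y]^2$. Expanding the pressure to second order gives

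$$
x=\frac{2n\gamma^2\vartheta}{1+r}+\frac{8n\gamma^2\vartheta(1-\vartheta)}{1+r}\int_0^\infty\frac{E(y)\,dy}{[y]^2}.
$$

At leading order the finite part of the integral is $-1/[2(1+r)]$. At small $y$ the integrand also contains $\gamma\vartheta(1+n\gamma)/[(1+r)^3y]$. The resulting logarithm is cut off by the running $X\to Xy^{-2\gamma}$, and it adds $-2n\gamma^2(1+n\gamma)\vartheta^2/(1+r)^2$ to $x$. Altogether,

$$
x=\frac{2n\gamma^2\,\vartheta(\vartheta-1)}{(1+n\gamma\vartheta)^2}.\tag{20}
$$

This equals $nj_\perp^2(T)/2$, where $j_\perp(T)$ and $j_z(T)=(2/n)\left(1-\sqrt{1+n\gamma}/(1+r)\right)$ solve the two-loop scaling equations [1,5],

$$
-\frac{dj_z}{d\ln T}=j_\perp^2\Big(1-\frac n2j_z\Big),\qquad -\frac{dj_\perp}{d\ln T}=j_\perp j_z-\frac n4j_\perp\left(j_\perp^2+j_z^2\right).
$$

As $T\to0$ we have $\vartheta\to-\infty$, and $x\to2/n$ for any anisotropy. This is the large-$n$ value of $2/(n+2)$.

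We turn to zero temperature in a finite field, where the equations can be solved for any $n$. We take equal channels. Each coefficient of $1/T_1$ has a finite limit as $T\to0$, since neutral clusters in Eq. (6) interact at most as $t^{-2}$ and charged ones carry an oscillating factor.

In terms of $\omega=2\pi T\,{\rm Im}\,s$, the kernel in Eq. (14) shrinks to a delta function. The regions within $T$ of $\omega=\pm\epsilon/2$ can produce only non-integer powers of $T$, so the limit is given by the analytically regularized local solution. This solution is Eq. (16) with $X$ replaced by

$$
X(\omega)=\left|\frac{\epsilon^2/4-\omega^2}{T_K^2}\right|^{\gamma}
$$

for $|\omega|<\epsilon/2$, and by $X(\omega)e^{\mp3\pi i\gamma}$ for $\pm\omega>\epsilon/2$. Writing $\ell=n\ln Z$, we have $X=(1-Z)Z^{n\gamma}$, and Lagrange inversion gives

$$
\ell_k=-\frac{n\,\Gamma(k+kn\gamma)}{k!\,\Gamma(1+kn\gamma)}\,X^k .
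$$

The integrals of $X(\omega)^k$ are beta functions. Each outer integral is $-1/(2\cos\pi k\gamma)$ times the inner one. The three regions therefore combine with the factor $1-\cos3\pi k\gamma/\cos\pi k\gamma=4\sin^2\pi k\gamma$, and

$$
\frac1{T_1}=\frac{n\epsilon}{\sqrt\pi}\sum_{k\ge1}\frac{\sin^2(\pi k\gamma)\,\Gamma(1+k\gamma)\,\Gamma(k+kn\gamma)}{k!\,\Gamma(\frac32+k\gamma)\,\Gamma(1+kn\gamma)}\left(\frac{\epsilon}{2T_K}\right)^{2k\gamma}.\tag{21}
$$

Setting $n=1$ gives the series found by Baur, Fubini and Weiss for the two-state system [9]. For $n=2$ and $\gamma=-1/2$ all terms after the first vanish, as the free-fermion solution [7] requires. In a field, $1/T_1$ is the rate defined by Eq. (5); at $T=0$ this does not exclude power-law factors or slower tails in $P(t)$.

For $n\geq3$ the series sums to

$$
\frac1{T_1}=\frac n\pi\int_{-\epsilon/2}^{\epsilon/2}d\omega\,\ln\left|\frac{Z\big(X(\omega)e^{2\pi i\gamma}\big)}{Z\big(X(\omega)\big)}\right| .\tag{22}
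$$

To verify this, represent $\ell(X)$ by its Mellin integral over $k$ and integrate over $\omega$. The poles of $\Gamma(1+k\gamma)$ are cancelled by $\sin^2\pi k\gamma$, and the poles at positive integers give Eq. (21). The only branch points of $Z(X)$ lie on the rays $\arg X=\pm\pi n\gamma$, which are not reached for $n\ge3$. Equation (22) thus continues the rate to all fields.

At low fields $\ell\simeq(\ln X+X^{1/n\gamma})/\gamma$. The logarithm cancels in Eq. (22), leaving

$$
\frac1{T_1}\simeq\frac{2\sin^2(\pi/n)}{\pi|\gamma|}\,B\!\left(1+\frac1n,1+\frac1n\right)\frac{\epsilon^{1+2/n}}{T_K^{2/n}}\qquad(\epsilon\ll T_K).\tag{23}
$$

The power is that of the crossover scale generated by a field coupled to an operator of dimension $2/(n+2)$ [4]. It does not depend on the anisotropy, and the amplitude is now fixed in terms of the bare couplings.

Two cases are especially simple. On the Toulouse line $Z=1/(1+X)$. For the four-channel model of Ref. [10], with a field acting on the impurity,

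$$
\frac1{T_1}=\frac2\pi\int_{-\epsilon/2}^{\epsilon/2}d\omega\,\ln\frac{(1+X)^2}{1+X^2},\qquad X=\left(\frac{T_K^2}{\epsilon^2/4-\omega^2}\right)^{1/4}.\tag{24}
$$

The isotropic model is the limit $\gamma\to0$ at fixed $T_0=|\gamma|^{n/2}T_K$, with $Z=|\gamma|R$. For $n\ge3$ we obtain

$$
\frac1{T_1}=\frac n\pi\int_{-h/2}^{h/2}d\omega\,\ln\left|\frac{R(\lambda+2\pi i)}{R(\lambda)}\right|,\qquad R(\lambda)+n\ln R(\lambda)=\lambda,\qquad\lambda=\ln\frac{h^2/4-\omega^2}{T_0^2}.\tag{25}
$$

This interpolates between $\pi nh/[2\ln^2(h/T_0)]$ at high fields and $h^{1+2/n}$ at low fields.

In summary, the spin relaxation rate of the overscreened Kondo model is determined, for any number of channels, by the $n$ equations (14). We have solved them in closed form at zero temperature, and at leading order in $1/n$ in zero field. We have not solved them numerically. Nor have we extracted from them, at finite $n$, the zero-field limit $x\to2/(n+2)$, for which we rely on Refs. [4,10].

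---

[1] P. Nozières and A. Blandin, J. Phys. (Paris) **41**, 193 (1980).

[2] N. Andrei and C. Destri, Phys. Rev. Lett. **52**, 364 (1984); A. M. Tsvelik and P. B. Wiegmann, Z. Phys. B **54**, 201 (1984); A. M. Tsvelik, Phys. Rev. B **52**, 4366 (1995); N. Andrei and A. Jerez, Phys. Rev. Lett. **74**, 4507 (1995).

[3] S. L. Lukyanov, hep-th/0606155; D. Gaiotto, J. H. Lee and J. Wu, JHEP **04** (2021) 268; G. A. Kotousov and S. L. Lukyanov, JHEP **09** (2021) 201.

[4] I. Affleck and A. W. W. Ludwig, Nucl. Phys. B **360**, 641 (1991); I. Affleck, A. W. W. Ludwig, H.-B. Pang and D. L. Cox, Phys. Rev. B **45**, 7918 (1992).

[5] J. Gan, N. Andrei and P. Coleman, Phys. Rev. Lett. **70**, 686 (1993); J. Gan, cond-mat/9309045. For a large-$N$ generalization of the model, see cond-mat/0310179.

[6] See, for example, N. Paris, O. Bouverot-Dupuis and C. Mora, arXiv:2607.07797.

[7] V. J. Emery and S. Kivelson, Phys. Rev. B **46**, 10812 (1992).

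[8] F. Lesage and H. Saleur, Phys. Rev. Lett. **80**, 4370 (1998).

[9] H. Baur, A. Fubini and U. Weiss, cond-mat/0404021.

[10] M. Fabrizio and A. O. Gogolin, cond-mat/9407104.

[11] J. Ye, Phys. Rev. Lett. **77**, 3224 (1996); H. Yi and C. L. Kane, Phys. Rev. B **57**, R5579 (1998).

[12] P. Fendley, F. Lesage and H. Saleur, hep-th/9409176.

[13] M. Hallnäs, arXiv:2311.03946; N. Belousov, L. Cherepanov, S. Derkachov and S. Khoroshkin, arXiv:2508.18864.

[14] V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, Nucl. Phys. B **549**, 529 (1999); V. Tarasov and A. Varchenko, Lett. Math. Phys. **65**, 173 (2003).

[15] A. J. Leggett *et al.*, Rev. Mod. Phys. **59**, 1 (1987).

[16] B. Sutherland and B. S. Shastry, Phys. Rev. Lett. **71**, 5 (1993).

[17] S. Sahi, Int. Math. Res. Not. **1996**, 997. For the Cherednik operators and their self-adjointness, see T. H. Baker and P. J. Forrester, q-alg/9612003, whose parameter $\alpha$ is $1/\gamma$.

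[18] E. M. Opdam, Acta Math. **175**, 75 (1995).

[19] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[20] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969); G. Kato and M. Wadati, cond-mat/0212323; I. Kostov, D. Serban and D.-L. Vu, arXiv:1805.02591.
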